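# Minimax rates and adaptive posterior contraction in noisy quantum homodyne tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naulet and Barat proved a posterior contraction rate for pure states with phase-space decay $e^{-b|\alpha|^r}$, $r<1$. Their prior is tuned to $(b,r)$, and they conjectured that their rate is optimal. We show that the minimax rate is the square of theirs, without the logarithmic factor. We construct one prior, independent of the sample size and of all parameters, that attains this rate in trace norm for pure and mixed states. For $1\le r<2$ the same prior attains the optimal constant in the exponent, which is different for pure and mixed states when $r>1$. For mixed states with $r=2$ we determine the exact polynomial exponent, and the same prior attains it. This exponent is strictly better than that of the known estimators.

## 1. Setting and results

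### 1.1 The model

On $L^2(\mathbb R)$ let $a=x+\frac12\partial_x$ and $N=a^*a$. Let $(e_k)_{k\ge0}$ be the Fock basis, so that $Ne_k=ke_k$ and $e_0\propto e^{-x^2}$. Inner products are antilinear in the first argument. A *state* is a positive operator of trace one. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. For $\alpha=\alpha_1+i\alpha_2\in\mathbb C$ put
$$D(\alpha)f(x)=e^{2i\alpha_2x-i\alpha_1\alpha_2}f(x-\alpha_1),\qquad |\alpha\rangle=D(\alpha)e_0,\qquad d\mu=d^2\alpha/\pi .$$
The quadratures are $X_\theta=2x\cos\theta-i\sin\theta\,\partial_x$. They satisfy $e^{itX_\theta}=D(ite^{i\theta})$.

Fix a known efficiency $\eta\in(0,1)$, and put
$$\nu=\frac{1-\eta}{\eta},\qquad u_n=\sqrt{\frac{\log n}{\nu}} .$$
The data $Z^n$ are $n$ independent copies of a pair $(Y,\theta)$ with law $P_\rho$. The angle $\theta$ is uniform on $[0,\pi]$. Given $\theta$, the variable $Y$ is the outcome of measuring $X_\theta$ in the state $\rho$, plus independent $\mathcal N(0,\nu)$ noise. This is the model of [NB]. Their observation is $Y/(2\sqrt\pi)$, their noise parameter is $\gamma=\pi\nu/2$, and their phase-space variable is $\alpha/\sqrt\pi$.

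Let $0<r\le2$ and $b>0$, with $b<1/2$ if $r=2$. Define
$$\mathcal Q(b,r,L)=\Big\{\rho:\ M(\rho):=\int\langle\alpha|\rho|\alpha\rangle\, e^{2b|\alpha|^r}d\mu(\alpha)\le L\Big\},$$
and let $\mathcal P(b,r,L)$ be its subset of pure states. The vacuum $e_0$ minimizes $M$, and we always assume that $L$ exceeds this minimum.

The class $\mathcal C(\beta,r,L)$ of [NB] consists of the unit vectors $\psi$ with
$$\int|\langle\alpha|\psi\rangle|\,e^{b|\alpha|^r}d\mu(\alpha)\le L,\qquad b=\beta\pi^{-r/2}.$$
It is contained in some $\mathcal P(b,r,L')$; see Section 8. Non-Gaussian windows are also allowed in [NB], but for $r<1$ they change $L$ only by a constant factor [NB, Theorem 1]. Note that $bu_n^r=\beta(\log n/2\gamma)^{r/2}$.

For a class $\mathcal A$ and a prior $\Pi$, the minimax risk and the posterior risk are
$$\mathsf M_n(\mathcal A)=\inf_{\hat\rho}\sup_{\rho_0\in\mathcal A}E_{\rho_0}\|\hat\rho-\rho_0\|_1,\qquad 
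\mathsf B_n(\Pi,\mathcal A)=\sup_{\rho_0\in\mathcal A}E_{\rho_0}\!\int\|\rho-\rho_0\|_1\,d\Pi(\rho\mid Z^n).$$
The posterior risk bounds the risk of the posterior mean, so $\mathsf M_n\le\mathsf B_n$. By Markov's inequality it is also a contraction rate. We prove all lower bounds for the smaller loss $\|\cdot\|_2$. Every result therefore also holds for that loss, which is proportional to the $L^2$ distance between Wigner functions.

### 1.2 Previous results

* Naulet and Barat [NB, Theorem 2] obtain the contraction rate $(\log n)^{a_4}\exp(-\frac12bu_n^r)$ on $\mathcal C(\beta,r,L)$ for $r<1$. Their prior depends on $(\beta,r,L)$, and $a_4=2/r$ in their example. Their loss $\|\psi-\psi_0\|$ has to be read modulo the unidentifiable global phase. They leave open lower bounds, adaptation and the range $r\ge1$, and they give no rates for mixed states.

* Aubry, Butucea and Meziani [ABM] study the classes $\mathcal R(C,B,r)=\{\rho:|\rho_{jk}|\le Ce^{-B(j+k)^{r/2}}\}$. For $r<2$ they give Hilbert–Schmidt upper bounds of the form $\exp(-c(\log n)^{r/2})$. The case $r=2$ covers the usual laboratory states. There, for $\eta>1/2$, their squared risk is $n^{-B/(B+\nu)}$ up to logarithms. Alquier, Meziani and Peyré [AMP] obtain the same rates adaptively.

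* Butucea, Guţă and Artiles [BGA] and Lounici, Meziani and Peyré [LMP] prove minimax bounds on larger classes, which constrain only the Fourier transform of the Wigner function.

I know of no matching lower bound on $\mathcal C$ or $\mathcal R$.

### 1.3 New results

**The prior $\Pi^*$.** Let $\mathcal S_K$ be the set of states supported on $\operatorname{span}(e_0,\dots,e_{K-1})$. Draw a pair $(K,q)$, with $K\ge2$ and $q\in\{1/K,2/K,\dots,1\}$, with probability proportional to $\exp(-K^{3+q})$. Then draw $\rho$ uniformly from the convex body
$$\mathcal S_{K,q}=\{\rho\in\mathcal S_K:\ \operatorname{tr}\rho\, q^{-N}\le K\}.$$

For $r<2$ many other priors work equally well. Call $\Pi$ *regular on $\mathcal A$* if for all large $n$ there are numbers $\log n\le\Lambda\le\Lambda'\le(\log n)^C$ such that:

* **(R1)** $\Pi(\|\rho-\rho_0\|_1\le n^{-2})\ge e^{-\Lambda}$ for all $\rho_0\in\mathcal A$.
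* **(R2)** A set of prior mass at least $1-e^{-2\Lambda}$ is covered by at most $e^{\Lambda'}$ trace-norm balls of radius $1/n$ centred at states.

**Theorem 1.** *Let $0<r<2$, $\mathcal Q=\mathcal Q(b,r,L)$ and $\mathcal P=\mathcal P(b,r,L)$.*

*(a) If $r<1$, then $\mathsf M_n(\mathcal P)\asymp\mathsf M_n(\mathcal Q)\asymp e^{-bu_n^r}$.*

*(b) If $1\le r<2$, then*
$$\mathsf M_n(\mathcal P)=e^{-(b+o(1))u_n^r},\qquad \mathsf M_n(\mathcal Q)=e^{-(2^{1-r}b+o(1))u_n^r}.$$

*(c) If $\mathcal A$ is a subset of $\mathcal P$ or of $\mathcal Q$, and $\Pi$ is regular on $\mathcal A$, then $\mathsf B_n(\Pi,\mathcal A)$ obeys the corresponding upper bound. The prior $\Pi^*$ is regular on every $\mathcal Q(b,r,L)$.*

Thus $\Pi^*$ adapts to $b$, $r$, $L$ and to purity, although it gives no mass to pure states.

For $r=2$ put
$$\lambda=1-2b=e^{-2B},\qquad \sigma=\frac{1+\lambda}{1-\lambda},\qquad R=\sigma+\nu .$$
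Define $\kappa\in(0,1)$ and $\omega=\omega(\lambda)$ by
$$\kappa+\frac1\kappa=\frac{2R}{\sigma-1/\sigma},\qquad \kappa^{1-\omega}=\frac{\sigma-\kappa R}{R-\kappa\sigma}.$$

**Theorem 2.** *Let $\mathcal Q=\mathcal Q(b,2,L)$ and $\mathcal P=\mathcal P(b,2,L)$, and let $\eta\in(0,1)$.*

*(a) For large $n$,*
$$c(\log n)^{-3/2}n^{-\omega/2}\le \mathsf M_n(\mathcal Q)\le C(\log n)^4n^{-\omega/2},\qquad \mathsf B_n(\Pi^*,\mathcal Q)=n^{-\omega/2+o(1)}.$$

*(b) On $\mathcal R(C,B,2)$ with $C\ge1$, the minimax risk and the posterior risk of $\Pi^*$ are both $n^{-\omega/2+o(1)}$. Moreover $\omega>B/(B+\nu)$ for all $B$ and $\nu$.*

*(c) Let $\eta>1/2$, and put $\omega_-=\log\lambda/\log(\lambda(1-\nu))$ and $\omega_+=\log\lambda/\log(\lambda/(1+\nu))$. Then*
$$c\,n^{-\omega_+/2}\le\mathsf M_n(\mathcal P)\le\mathsf B_n(\Pi^*,\mathcal P)\le n^{-\max(\omega,\omega_-)/2+o(1)} .$$

For example, take $\eta=0.8$ and $\lambda=0.1$. The exponent of [ABM, AMP] is $0.822$, while $\omega=0.874$, $\omega_-=0.889$ and $\omega_+=0.912$. The bounds in (c) do not match, so the exact exponent for pure states with $r=2$ remains open. The gap is $O(\nu^2)$ as $\eta\to1$.

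**Corollary 3.** *Let $r<1$ and let $L$ be large enough. The minimax rate on $\mathcal C(\beta,r,L)$ is, up to constants,*
$$\exp\{-\beta(\log n/2\gamma)^{r/2}\}.$$
*The posterior contracts at this rate under $\Pi^*$, under the Wilson series priors of [NB], and under a Wilson series prior that does not depend on $(\beta,r,L)$. For $1\le r<2$ and large $L$, the minimax rate is given by the same formula with $\beta+o(1)$ in place of $\beta$, and $\Pi^*$ attains it.*

For pure states, $\|\rho_\psi-\rho_{\psi_0}\|_2$ is within a factor $\sqrt2$ of $\min_{|z|=1}\|\psi-z\psi_0\|$. So the corollary also holds for the loss used in [NB].

**Method and credit.** We combine Hellinger contraction [GGV] with a modulus of continuity for the inverse problem. This route was suggested for tomography in [AGG] and developed in general in [KS]. The main new ingredients are the moduli in Propositions 5 and 7 and the matching lower bounds. Proposition 5 assumes regularity of only one of the two states, which is why the prior needs no tuning. The Schur complement idea in Lemma 4 is known in finite-dimensional tomography [BDK]. The use of Hadamard's theorem to find a minimax exponent follows the idea of [PSW].

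## 2. Preliminaries

Constants $c,C>0$ may change from line to line and depend only on the fixed parameters. The $\mathcal N(0,v)$ density is $\varphi_v$.

We use the following standard facts [H, G], where $\chi_A(\xi)=\operatorname{tr}AD(\xi)$:
$$|\langle\alpha|D(\xi)f\rangle|=|\langle\alpha-\xi|f\rangle|,\qquad |\langle\alpha|e_k\rangle|^2=e^{-|\alpha|^2}\frac{|\alpha|^{2k}}{k!},\qquad \operatorname{tr}A^*A'=\int\overline{\chi_A}\,\chi_{A'}\,d\mu ,\tag{1}$$
$$\int|D(\alpha)\zeta\rangle\langle D(\alpha)\zeta|\,d\mu(\alpha)=I\quad\text{for every unit vector }\zeta.\tag{2}$$
For a state $\rho$ and operators $0\le S,T\le I$, the Cauchy–Schwarz inequality gives
$$\|S\rho T\|_1\le\|S\rho^{1/2}\|_2\|\rho^{1/2}T\|_2\le(\operatorname{tr}\rho S)^{1/2}(\operatorname{tr}\rho T)^{1/2}.\tag{3}$$

By rotation invariance, $M(\rho)=\sum_k\rho_{kk}\,E\exp(2b\Gamma_{k+1}^{r/2})$, where $\Gamma_{k+1}$ has the Gamma$(k+1)$ law. For $r=2$ this equals $\operatorname{tr}\rho\lambda^{-N-1}$. Let $E_K$ be the projection onto $\{N<K\}$. Using $P(\Gamma_{k+1}\ge k)\ge1/2$ and (3), we get for $\rho\in\mathcal Q(b,r,L)$
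$$\|\rho-E_K\rho E_K\|_1\le2\big(\operatorname{tr}\rho(I-E_K)\big)^{1/2}\le 2\sqrt{2L}\,e^{-bK^{r/2}}.\tag{4}$$

Given states $\rho$ and $\rho_0$, write $\Delta=\rho-\rho_0$. Let $p,p_0$ be the conditional densities of $Y$ given $\theta$. Put
$$h_\theta^2=\int(\sqrt p-\sqrt{p_0})^2dy,\qquad h^2=h^2(\rho,\rho_0)=\frac1\pi\int_0^\pi h_\theta^2\,d\theta .$$
So $h$ is the Hellinger distance between $P_\rho$ and $P_{\rho_0}$. We have
$$h_\theta^2\le\int|p-p_0|\le\min(2h_\theta,\|\Delta\|_1),\qquad h_\theta^2\le\int\frac{(p-p_0)^2}{p+p_0}.\tag{5}$$
Since $\int e^{ity}(p-p_0)\,dy=e^{-\nu t^2/2}\chi_\Delta(ite^{i\theta})$, it follows that
$$|\chi_\Delta(ite^{i\theta})|\le2h_\theta\, e^{\nu t^2/2}\qquad(t\in\mathbb R).\tag{6}$$

**Lemma 4.** *For each $\rho_0\in\mathcal P(b,r,L)$ there is a vector $e=|\alpha_0\rangle$ with $|\alpha_0|\le C$ such that $\|\Delta\|_1\le C\|\Delta e\|$ for every state $\rho$.*

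*Proof.* By Markov's inequality, the probability density $\langle\alpha|\rho_0|\alpha\rangle$ has mass at least $1/2$ in a fixed disc. Choose $\alpha_0$ in that disc with $\langle e,\rho_0e\rangle\ge c_1>0$. We may assume $\|\Delta e\|\le c_1/2$, since otherwise the claim is trivial.

Put $\rho'=|\rho e\rangle\langle\rho e|/\langle e,\rho e\rangle$. The same formula applied to the pure state $\rho_0$ returns $\rho_0$, so $\|\rho'-\rho_0\|_1\le C\|\Delta e\|$. By Cauchy–Schwarz, $\rho'\le\rho$. Hence $\|\rho-\rho'\|_1=1-\operatorname{tr}\rho'\le\|\rho'-\rho_0\|_1$. ∎

## 3. Stability for $r<2$

**Proposition 5.** *Let $r<2$ and $\rho_0\in\mathcal Q(b,r,L)$. Let $\rho$ be an arbitrary state with $h(\rho,\rho_0)\le e^{-\nu u^2/2}$. As $u\to\infty$, uniformly in $\rho$ and $\rho_0$,*
$$\|\Delta\|_1\le\begin{cases}Ce^{-bu^r}&\text{if } r<1,\\ e^{-(2^{1-r}b+o(1))u^r}&\text{if }1\le r<2,\\ e^{-(b+o(1))u^r}&\text{if $\rho_0$ is pure.}\end{cases}$$

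*Proof.* **Step 1: matrix elements.** Integrating (6) in polar coordinates gives
$$\int_{|\xi|\le v}|\chi_\Delta|^2d\mu\le4\nu^{-1}h^2e^{\nu v^2}.$$
For $A=|\alpha\rangle\langle\alpha'|$ we have $|\chi_A(\xi)|^2=e^{-|\xi+\alpha-\alpha'|^2}$. This function has $\mu$-integral one. If $|\alpha-\alpha'|\le v-w$ with $w\ge0$, its integral over $|\xi|>v$ is at most $e^{-w^2}$. Split the last integral in (1) at $|\xi|=v$ and apply Cauchy–Schwarz to each part. This gives
$$|\langle\alpha|\Delta|\alpha'\rangle|\le Che^{\nu v^2/2}+e^{-w^2/2}\|\Delta\|_1\qquad\text{if }|\alpha-\alpha'|\le v-w.\tag{7}$$

**Step 2: $\rho$ inherits the tails of $\rho_0$.** For integers $j\ge0$ let
$$U_j=\int_{|\alpha|\ge j}|\alpha\rangle\langle\alpha|\,d\mu,\qquad T_j=U_j-U_{j+1}.$$
Then $U_0=I$, $0\le T_j\le U_j\le I$, and $\operatorname{tr}\rho_0U_j\le Le^{-2bj^r}$.

Taking $v=w=u/2$ in (7) gives $|\langle\alpha|\Delta|\alpha\rangle|\le Ce^{-cu^2}$ for all $\alpha$. Since $\operatorname{tr}\Delta=0$, we get $|\operatorname{tr}\Delta U_j|=|\operatorname{tr}\Delta(I-U_j)|\le Cj^2e^{-cu^2}$. As $r<2$, for large $u$ this implies
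$$\operatorname{tr}\rho U_j\le2Le^{-2bj^r}\qquad(0\le j\le u).\tag{8}$$

**Step 3: decomposition.** Let $w=u^{\max(r-1,0)}\log u$, $v=u-w$ and $m=\lfloor u-3w\rfloor$. Note that $w=o(u)$. By (7),
$$|\langle\alpha|\Delta|\alpha'\rangle|\le\varepsilon_u:=Ce^{-\nu uw/2}+e^{-w^2/2}\|\Delta\|_1\qquad\text{if }|\alpha-\alpha'|\le m+w.\tag{9}$$
Because $uw\ge u^r\log u$ and $w\ge\log u$,
$$m^4\varepsilon_u\le e^{-bu^r}+o(1)\|\Delta\|_1.\tag{10}$$
Now write
$$\Delta=\sum_{j+k<m}T_j\Delta T_k+\sum_{j<m}T_j\Delta U_{m-j}+U_m\Delta .$$
The first sum is an integral of $\langle\alpha|\Delta|\alpha'\rangle\,|\alpha\rangle\langle\alpha'|$ over a set of measure at most $m^4$, on which $|\alpha-\alpha'|\le m+1$. Its trace norm is therefore at most $m^4\varepsilon_u$. In the other terms, treat $\rho$ and $\rho_0$ separately and apply (3) and (8). After absorbing the last term of (10), we obtain
$$\|\Delta\|_1\le Ce^{-bu^r}+C\sum_{j=0}^me^{-b(j^r+(m-j)^r)}.$$

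Let $r<1$ and $j\le m/2$. Then $m^r-(m-j)^r\le rj(m-j)^{r-1}\le rj^r$. By symmetry the sum is at most $2e^{-bm^r}\sum_{j\ge0}e^{-b(1-r)j^r}$. Also $m^r=u^r-o(1)$. This proves the first bound.

If $r\ge1$, convexity gives $j^r+(m-j)^r\ge2^{1-r}m^r$. Since $m\sim u$, the second bound follows.

**Step 4: pure $\rho_0$.** Take $e$ from Lemma 4. In the integral $\|\Delta e\|^2=\int|\langle\alpha|\Delta e\rangle|^2d\mu$, use (9) for $|\alpha|<m$. For $|\alpha|\ge m$ use $|\langle\alpha|\rho e\rangle|^2\le\langle\alpha|\rho|\alpha\rangle$, the same inequality for $\rho_0$, and (8). This gives $\|\Delta e\|\le m\varepsilon_u+Ce^{-bm^r}$. Lemma 4 and (10) then give $\|\Delta\|_1\le Ce^{-bm^r}$. ∎

## 4. Stability for $r=2$

Let $\mathbb D_0$ be the closed disc with diameter $[-\sigma,-1/\sigma]$, and let $\mathbb D_1=\{s:|s+\sigma|\le R\}$. The Möbius map
$$\Phi(s)=\frac{s+\sigma-\kappa R}{R-\kappa(s+\sigma)}$$
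sends $\mathbb D_1$ onto the closed unit disc. By the definition of $\kappa$, it sends $-\sigma,\,-1/\sigma,\,\nu$ to $-\kappa,\,\kappa,\,1$. Hence $\mathbb D_0=\{|\Phi|\le\kappa\}$. Also $\Phi(0)=\kappa^{1-\omega}$ lies in $(\kappa,1)$, so $0<\omega<1$. Put $S_j(x)=\max_{s\in\mathbb D_j}\operatorname{Re}(sx)$ for $x\in\mathbb C$.

**Lemma 6.** *Let $H$ be entire, with $|H|\le e^{S_0}$ and $|H|\le\delta e^{S_1}$ on $\mathbb C$. Then for $0<\varepsilon\le\omega/2$,*
$$\sup_{x\ge0}|H(x)|\le C\varepsilon^{-1}\delta^{\omega-\varepsilon}.$$

*Proof.* We use Pólya's theorem on the Borel transform $F(s)=\sum_kH^{(k)}(0)s^{-k-1}$ [Bo, Chapter 5]. It says that $F$ continues holomorphically to $\mathbb C\setminus\mathbb D_0$, where it is given by the Laplace integrals $\int H(x)e^{-sx}dx$ along suitable rays from $0$. It also says that
$$H(x)=\frac1{2\pi i}\oint F(s)e^{sx}ds$$
for any contour that winds once around $\mathbb D_0$.

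For $s\notin\mathbb D_j$, choose the ray on which $\operatorname{Re}(sx)-S_j(x)=|x|\operatorname{dist}(s,\mathbb D_j)$. This gives $|F(s)|\le1/\operatorname{dist}(s,\mathbb D_0)$ and $|F(s)|\le\delta/\operatorname{dist}(s,\mathbb D_1)$. Thus $|F|\le C/\varepsilon$ on $\{|\Phi|=\kappa^{1-\varepsilon}\}$, and $|F|\le C\delta/\varepsilon$ on $\{|\Phi|=\kappa^{-\varepsilon}\}$.

Hadamard's three-circles theorem, applied to $F\circ\Phi^{-1}$, gives $|F|\le C\varepsilon^{-1}\delta^{\omega-\varepsilon}$ on the circle $\{|\Phi|=\kappa^{1-\omega}\}$. This circle is symmetric about the real axis, surrounds $\mathbb D_0$ and passes through $0$. It therefore lies in $\operatorname{Re}s\le0$. Using it as the contour proves the lemma. ∎

**Proposition 7.** *Suppose that $\operatorname{tr}\rho\lambda^{-N}\le L'$, $\operatorname{tr}\rho_0\lambda^{-N}\le L'$ and $h\le\delta\le\delta_0$. Then*
$$\|\Delta\|_1\le CL'(\log1/\delta)^{5/2}\delta^{\omega}.\tag{11}$$
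*If moreover $\rho_0$ belongs to a fixed class $\mathcal P$ and $\nu<\nu'<1$, then*
$$\|\Delta\|_1\le CL'\delta^{\log\lambda/\log(\lambda(1-\nu'))}.\tag{12}$$
*The constants $C$ and $\delta_0>0$ do not depend on $L'$.*

*Proof.* Fix $\theta$. By Mehler's formula, the kernel of $\lambda^N$ in the spectral representation of $X_\theta$ is
$$k(y,y')=C\exp\Big(-\frac{(y+y')^2}{8\sigma}-\frac{\sigma(y-y')^2}{8}\Big).$$
Each of the two states has the form $\lambda^{N/2}A\lambda^{N/2}$ with $A\ge0$ and $\operatorname{tr}A\le L'$. In particular each is at most $L'\lambda^N$. So $X_\theta$ has density at most $CL'\varphi_\sigma$, and $p,p_0\le CL'\varphi_R$.

The function $f(t)=\operatorname{tr}\Delta e^{itX_\theta}$ is therefore entire. We bound it in two ways. For $t=t_1+it_2$,
$$\|\lambda^{N/2}e^{itX_\theta}\lambda^{N/2}\|_2^2=\iint k(y,y')^2e^{ity-i\bar ty'}\,dy\,dy'=Ce^{\sigma t_2^2-t_1^2/\sigma}.$$
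Hence
$$|f(t)|\le CL'e^{\sigma t_2^2/2-t_1^2/(2\sigma)}=CL'e^{S_0(t^2/2)}.\tag{13}$$
Next, $f(t)=e^{\nu t^2/2}\int e^{ity}(\sqrt p-\sqrt{p_0})(\sqrt p+\sqrt{p_0})\,dy$. By Cauchy–Schwarz and $L'\ge1$,
$$|f(t)|\le CL'h_\theta\, e^{\nu(t_1^2-t_2^2)/2+Rt_2^2}=CL'h_\theta\, e^{S_1(t^2/2)}.\tag{14}$$
The equalities in (13) and (14) follow from $t_1^2=|x|+\operatorname{Re}x$ and $t_2^2=|x|-\operatorname{Re}x$, where $x=t^2/2$.

Write $f(t)=H_0(t^2/2)+tH_1(t^2/2)$ with $H_0,H_1$ entire. Both $H_i(t^2/2)$ satisfy (13) and (14); for $H_1$ on $|t|\le1$, use the maximum principle. Lemma 6 gives
$$|f(t)|\le CL'\varepsilon^{-1}(1+|t|)\,h_\theta^{\omega-\varepsilon}\qquad(t\in\mathbb R).$$
Put $\ell=\log(1/\delta)$ and $\varepsilon=1/\ell$. By (1), $\|\Delta\|_2^2=\pi^{-1}\int_0^\pi\!\int_{\mathbb R}|f(t)|^2|t|\,dt\,d\theta$. Use the last bound for $t^2\le2\sigma\ell$, with Jensen's inequality in $\theta$, and use (13) for the remaining $t$. The result is $\|\Delta\|_2\le CL'\ell^2\delta^\omega$. By the first inequality in (4),
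$$\|\Delta\|_1\le\sqrt K\|\Delta\|_2+4(L'\lambda^K)^{1/2}.$$
Taking $K=\lceil C\ell\rceil$ proves (11).

For (12), take $e=|\alpha_0\rangle$ from Lemma 4. The inequality $x^k/k!\le e^x$ gives $|\langle\alpha|e_k\rangle|\le(1-\nu')^{-k/2}e^{-\nu'|\alpha|^2/2}$. By (1) and (6),
$$|\langle e_k,\Delta e\rangle|\le\int|\chi_\Delta(\xi)|\,|\langle\alpha_0-\xi|e_k\rangle|\,d\mu(\xi)\le Ch(1-\nu')^{-k/2}.$$
Use this for $k<K$, and use (3) for the remaining coordinates. We get
$$\|\Delta e\|\le C\delta(1-\nu')^{-K/2}+2(L'\lambda^K)^{1/2}.$$
Choose $K$ with $(\lambda(1-\nu'))^{K/2}\asymp\delta$ and apply Lemma 4. ∎

**Proof that $\omega>B/(B+\nu)$.** The logarithmic derivative $\Phi'/\Phi$ is a constant multiple of $1/J$, where
$$J(s)=(s+\sigma-\kappa R)(R/\kappa-s-\sigma).$$
This quadratic is positive and increasing on $[-1/\sigma,\nu]$. It satisfies $J(0)=\sigma J'(0)+\sigma^2-R^2<\sigma J'(0)$. So for $0<x\le1/\sigma$,
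$$J(-x)<J(0)-xJ'(0)<(1-x^2)J(0).$$
Since $1/\sigma=\tanh B$,
$$\frac\omega{1-\omega}=\frac{\int_{-1/\sigma}^0ds/J(s)}{\int_0^\nu ds/J(s)}>\frac1\nu\int_0^{1/\sigma}\frac{dx}{1-x^2}=\frac B\nu .\qquad∎$$

## 5. Posterior contraction and the upper bounds

**Lemma 8.** *Let $\Pi$, which may depend on $n$, satisfy (R1) and (R2) with $1\le\log n\le\Lambda\le\Lambda'$. Then for $\rho_0\in\mathcal A$ and every measurable set $S$,*
$$E_{\rho_0}\Pi(S\mid Z^n)\le\frac1n+2e^\Lambda\Pi(S),\qquad E_{\rho_0}\Pi\big(h>5\sqrt{\Lambda'/n}\ \big|\ Z^n\big)\le\frac6n.$$

*Proof.* Let $\bar P$ be the average of $P_\rho^n$ under $\Pi$ conditioned on the ball in (R1). By (5), the $L^1$ distance between $\bar P$ and $P^n_{\rho_0}$ is at most $1/n$. Hence the event $\Omega=\{d\bar P/dP_{\rho_0}^n\ge1/2\}$ has $P^n_{\rho_0}$-probability at least $1-1/n$. On $\Omega$ the marginal likelihood is at least $e^{-\Lambda}/2$ times the true likelihood. By Fubini's theorem, for any test $\mathsf t$,
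$$E_{\rho_0}\big[1_\Omega(1-\mathsf t)\,\Pi(S\mid Z^n)\big]\le2e^\Lambda\int_SE_\rho(1-\mathsf t)\,d\Pi(\rho).$$
Taking $\mathsf t=0$ gives the first claim.

The Le Cam–Birgé theorem [GV, Appendix D] provides a test of $\rho_0$ against $\{\rho:h(\rho,\rho_1)<h(\rho_0,\rho_1)/2\}$ with both errors at most $e^{-nh^2(\rho_0,\rho_1)/8}$. By (5), the balls in (R2) have Hellinger radius at most $n^{-1/2}$. A ball that meets $\{h>5\sqrt{\Lambda'/n}\}$ has its centre at Hellinger distance at least $4\sqrt{\Lambda'/n}$ from $\rho_0$. Its test therefore has errors at most $e^{-2\Lambda'}$.

Let $\mathsf t$ be the maximum of these tests. The complement of $\Omega$, the type I error, the type II error and the uncovered set contribute at most
$$\frac1n+e^{-\Lambda'}+2e^{\Lambda-2\Lambda'}+2e^{-\Lambda}\le\frac6n.\qquad∎$$

**Regularity of $\Pi^*$.** Let $\rho_0\in\mathcal Q(b,r,L)$ with $r\le2$, and take $K=\lceil C(\log n)^{2/r}\rceil$. By (4), the normalization $\rho_1$ of $E_K\rho_0E_K$ is within $n^{-2}/2$ of $\rho_0$.

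Suppose that $\rho_1\in\mathcal S_{K,q}$, and put $t=n^{-2}/4$. The set $(1-t)\rho_1+t\mathcal S_{K,q}$ lies both in $\mathcal S_{K,q}$ and in the ball of (R1). Its relative volume is $t^{K^2-1}$. Hence
$$\Pi^*(\|\rho-\rho_0\|_1\le n^{-2})\ge c\exp\big(-K^{3+q}-K^2\log(4n^2)\big).\tag{15}$$
The choice $q=1$ is always allowed, so (R1) holds with $\Lambda=C(\log n)^{8/r}$.

For (R2), note that $\Pi^*(\mathcal S_k^c)\le Ce^{-k^3/2}$. By a volume comparison, $\mathcal S_k$ is covered by $(3n)^{k^2}$ balls of radius $1/n$. Take $k=\lceil\Lambda\rceil$.

**Upper bounds in Theorem 1.** Let $\Pi$ be regular. By Lemma 8, $h\le n^{-1/2}(\log n)^C$ outside a set of expected posterior mass at most $6/n$. This bound equals $e^{-\nu u^2/2}$ with $u^2=u_n^2-O(\log\log n)$. For $r<2$ we then have $u^r=u_n^r-o(1)$. Apply Proposition 5, and use $\|\Delta\|_1\le2$ on the exceptional set. ∎

**Upper bounds in Theorem 2.** By (4), $\mathcal Q$ contains an $n^{-2}$-net of itself with at most $\exp(C(\log n)^3)$ points. Apply Lemma 8 to the uniform prior on this net, with $\Lambda=\Lambda'=C(\log n)^3$. Then (11) gives $\mathsf M_n(\mathcal Q)\le C(\log n)^4n^{-\omega/2}$.

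Now consider $\Pi^*$. For large $n$ we have $\operatorname{tr}\rho_1\lambda^{-N}\le2L\le K$. So we may take $q=\lceil\lambda K\rceil/K$ in (15). Since $K^{1/K}\le2$, conditions (R1) and (R2) hold with the smaller value $\Lambda=C(\log n)^{3+\lambda}$.

Fix $\lambda'\in(\lambda,1)$ and $\varepsilon>0$. A draw $(K,q,\rho)$ from the prior can have $\operatorname{tr}\rho\lambda'^{-N}>n^\varepsilon$ only if $K>n^\varepsilon$, or if both $q>\lambda'$ and $\lambda'^{-K}>n^\varepsilon$. This event has prior mass at most $C\exp(-c(\log n)^{3+\lambda'})$. Since $\lambda'>\lambda$, Lemma 8 shows that its expected posterior mass is $O(1/n)$.

We can therefore apply (11) with $\lambda'$ in place of $\lambda$, $L'=n^\varepsilon$ and $\delta=n^{-1/2}(\log n)^C$. It gives
$$\mathsf B_n(\Pi^*,\mathcal Q)\le n^{-\omega(\lambda')/2+\varepsilon+o(1)}.$$
Let $\varepsilon\downarrow0$ and $\lambda'\downarrow\lambda$ to obtain the upper bound in (a). Using (12) instead, and letting $\nu'\downarrow\nu$, gives the upper bound in (c). The upper bound in (b) follows because, for every $b'<b$, the class $\mathcal R(C,B,2)$ is contained in some $\mathcal Q(b',2,L')$. ∎

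## 6. Lower bounds for $r<2$

We use Le Cam's two-point bound [T, Chapter 2]. If $\rho_\pm\in\mathcal A$ and $h^2(\rho_+,\rho_-)\le C/n$, then for large $n$ the Hilbert–Schmidt minimax risk on $\mathcal A$ is at least $c\|\rho_+-\rho_-\|_2$.

Our two states differ in the relative phase of two wave packets at distance about $u_n$. To get the sharp distance we need a lower bound on the density of the data. We obtain it by giving the main packet a small, slowly decaying tail in momentum.

For a vector $k$, put $[k]_b^2=\int|\langle\alpha|k\rangle|^2e^{2b|\alpha|^r}d\mu$. By (1),
$$[D(\alpha)k]_b\le e^{b|\alpha|^r}[k]_b\quad(r\le1),\qquad [D(\alpha)k]_b\le e^{(1+\varepsilon)b|\alpha|^r}[k]_{C_\varepsilon b}\quad(r\le 2,\ \varepsilon>0).\tag{16}$$
Let $\Theta=\{\theta:\sin\theta\ge1/2\}$. For $\theta\in\Theta$ define
$$F_\theta k(z)=(2\pi)^{-1/2}\int k(x)\,e^{ix^2\cot\theta-ixz}dx .$$
We have $X_\theta/\sin\theta=e^{-ix^2\cot\theta}(-i\partial_x)e^{ix^2\cot\theta}$. So in the pure state $k$, the variable $Y/\sin\theta$ has density $|F_\theta k|^2*\varphi_v$, where $v=\nu/\sin^2\theta\in[\nu,4\nu]$. Up to a unimodular factor that does not depend on $z$,
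$$F_\theta D(\alpha)k(z)=e^{-i\alpha_1z}F_\theta k(z-2\alpha_2-2\alpha_1\cot\theta).\tag{17}$$

We treat two cases together.

* **Case I** (for $r<1$): fix $r<r'<s<1$ and $\varepsilon=0$.
* **Case II** (for $1\le r<2$): fix $r<r'<s=2$ and a small $\varepsilon>0$.

**Lemma 9.** *There are real unit vectors $f_0,f$ with the following properties, uniformly in $\theta\in\Theta$ and $x,y\in\mathbb R$.*

1. *$[f]_b^2<L$, and $[f]_{b'}$ and $[f_0]_{b'}$ are finite for every $b'$.*
2. *$|f(x)|+|f_0(x)|\le Ce^{-12\nu x^2}$.*
3. *$|F_\theta f(x+iy)|\le Ce^{\varepsilon y^2+C|y|}$ and $|F_\theta f_0(x+iy)|\le Ce^{\varepsilon y^2+C|y|-c|x|^s}$.*
4. *$(|F_\theta f|^2*\varphi_v)(x)\ge ce^{-C|x|^{r'}}$.*

*Proof.* **A first window.** We choose a real unit vector $\zeta$ such that $|\zeta(x)|\le Ce^{-13\nu x^2}$, $|\langle\alpha|\zeta\rangle|\le Ce^{-c|\alpha|^s}$, and $\zeta$ satisfies the bound stated for $f_0$ in property 3.

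In Case I take a compactly supported Gevrey function, with $\sup|\zeta^{(j)}|\le C^{j+1}j!^{1/s}$. The functions $\zeta(x)e^{\tau x^2}$, for complex $|\tau|\le2$, obey such bounds uniformly. Integrating by parts $j$ times and optimizing in $j$ shows that their Fourier transforms are at most $Ce^{C|\operatorname{Im}z|-c|z|^s}$. The choices $\tau=i\cot\theta$ and $\tau=-1$ give the required bounds.

In Case II take $\zeta\propto e^{-Ax^2}$ with $A=\max(4,13\nu,1/\varepsilon)$. Then $|\langle\alpha|\zeta\rangle|$ is a nondegenerate Gaussian, and $F_\theta\zeta(z)\propto\exp(-z^2/(4A-4i\cot\theta))$. Since $|\cot\theta|\le2$,
$$\operatorname{Re}\frac{(x+iy)^2}{A-i\cot\theta}\ge\frac{(A-2)x^2-(A+2)y^2}{A^2+\cot^2\theta}.$$
This gives the bound on $F_\theta\zeta$.

**Construction of $f_0$.** Put
$$f_0=\int_{|\alpha|\le w}\langle D(\alpha)\zeta,e_0\rangle\, D(\alpha)\zeta\,d\mu(\alpha).$$
This function is real, because $\overline{D(\alpha)\zeta}=D(\bar\alpha)\zeta$. By (16) and (17) it satisfies the conditions on $f_0$ in properties 1–3. By (2) and the decay of the coefficients, $f_0\to e_0$ in $L^1$ and in $[\cdot]_b$ as $w\to\infty$. Fix $w$ so large that $[f_0]_b^2<L\|f_0\|^2$ and $|F_\theta f_0|\ge c_1>0$ on $[-1,1]$ for all $\theta\in\Theta$.

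**Construction of $f$.** For $G\ge1$ and $j\in\mathbb Z$ let
$$t_j=G\operatorname{sgn}(j)|j|^{2/(2-r')},\qquad w_j=e^{-|t_j|^{r'}},\qquad f(x)=f_0(x)\sum_jw_je^{it_jx}.$$
Then $f$ is real and $F_\theta f(z)=\sum_jw_jF_\theta f_0(z-t_j)$. Properties 2 and 3 follow. By (16) and $r'>r$, every $[f]_{b'}$ is finite, and $[f-f_0]_b\to0$ as $G\to\infty$.

For $l\ne j$, the distance $d=|t_j-t_l|$ satisfies $d\ge G|j-l|$ and $d\ge|t_j|^{r'/2}$. In Case I, $\log(w_l/w_j)\le d^{r'}$. In Case II,
$$\log(w_l/w_j)\le2|t_j|^{r'-1}d\le2d^{3-2/r'}.$$
In both cases the power of $d$ is smaller than $s$. So for large $G$, all $j$, and $|x-t_j|\le1$,
$$|F_\theta f(x)|\ge w_j\Big(c_1-C\sum_{l\ne j}\frac{w_l}{w_j}e^{-c(|t_j-t_l|-1)^s}\Big)\ge\frac{c_1}2w_j .$$
Every real $x$ is within $C(1+|x|^{r'/2})$ of some $t_j$ with $|t_j|\le|x|$. This proves property 4. Finally fix a large $G$ and normalize $f_0$ and $f$. ∎

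**Lemma 10.** *Let $x_1\le0\le x_2$ and $\ell=x_2-x_1\ge1$. Let $k_1=D(x_1)k$ with $k\in\{f,f_0\}$, and let $k_2=D(x_2)f_0$. Suppose that two states satisfy*
$$\rho_++\rho_-\ge|f\rangle\langle f|,\qquad \rho_+-\rho_-=i\tau\big(|k_2\rangle\langle k_1|-|k_1\rangle\langle k_2|\big),\quad 0\le\tau\le1 .$$
*Then*
$$h^2(\rho_+,\rho_-)\le C\exp\big(-\nu(1-64\varepsilon\nu)\ell^2+C\ell+C\ell^{r'}\big).$$
*For large $\ell$, also $\|\rho_+-\rho_-\|_2\ge\tau$.*

*Proof.* The last claim holds because $\|\rho_+-\rho_-\|_2^2=2\tau^2(1-\langle k_1,k_2\rangle^2)$ and $\langle k_1,k_2\rangle\to0$.

The conditional densities satisfy $|p_+-p_-|\le2|p_{12}|$, where $p_{12}(y)=\langle k_1,\varphi_\nu(y-X_\theta)k_2\rangle$.

*Angles in $\Theta$.* Rescale the observation by $1/\sin\theta$, which does not change $h_\theta$. By (17), $p_{12}$ becomes, up to a phase, $\int g(z)e^{-i\ell z}\varphi_v(y-z)\,dz$, where
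$$g(z)=\overline{F_\theta k(\bar z-2x_1\cot\theta)}\;F_\theta f_0(z-z_2),\qquad z_2=2x_2\cot\theta .$$
The function $g$ is entire, and $|z_2|\le4\ell$. Moving the contour to $\operatorname{Im}z=-v\ell$ turns the integral into
$$e^{-v\ell^2/2-i\ell y}\int_{\mathbb R} g(z-iv\ell)\,\varphi_v(y-z)\,dz.$$
By property 3, its modulus is at most
$$C\exp\big(-\nu\ell^2/2+32\varepsilon\nu^2\ell^2+C\ell-c|y-z_2|^s\big).$$
By property 4, $p_++p_-\ge ce^{-C|y|^{r'}}$. Since $s>r'$, the last inequality of (5) gives the claimed bound for $h_\theta^2$.

*Angles outside $\Theta$.* By property 2, $|\langle k_1,e^{itX_\theta}k_2\rangle|\le Ce^{-6\nu(\ell-t\sin\theta)^2}$. Fourier inversion and $\sin^2\theta\le1/4$ give
$$\sup|p_{12}|\le C\int e^{-6\nu(\ell-t\sin\theta)^2-\nu t^2/2}dt\le Ce^{-3\nu\ell^2/2}.$$
Also, $|p_{12}|$ is at most the average of the densities of $Y$ in the states $k_1$ and $k_2$. By property 1, these have second moments at most $C\ell^2$. Splitting the integral at $|y|=e^{\nu\ell^2/2}$ gives
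$$h_\theta^2\le2\int|p_{12}|\le C\ell^2e^{-\nu\ell^2}.\qquad∎$$

**Lower bounds in Theorem 1.** In Case I take $\ell=u_n+C'$ with $C'$ large. In Case II take $\ell=(1-65\varepsilon\nu)^{-1/2}u_n$. Lemma 10 then gives $h^2\le C/n$. Put $c_0=\min(1/2,\sqrt L-[f]_b)$.

*Pure states.* Take $k_1=f$, $k_2=D(\ell)f_0$ and $\delta=c_0/[k_2]_b$. Set
$$\psi_\pm=\frac{f\pm i\delta k_2}{\sqrt{1+\delta^2}}.$$
These are unit vectors, since $f$ and $k_2$ are real, and $[\psi_\pm]_b^2\le L$. Lemma 10 applies with $\tau=2\delta/(1+\delta^2)\ge\delta$. By (16), $\delta\ge ce^{-b\ell^r}\ge ce^{-bu_n^r}$ in Case I, and $\delta\ge ce^{-(1+\varepsilon)b\ell^r}$ in Case II. This proves the lower bounds in (a). Letting $\varepsilon\downarrow0$ proves the lower bound for $\mathcal P$ in (b).

*Mixed states, Case II.* Take $k_1=D(-\ell/2)f_0$, $k_2=D(\ell/2)f_0$ and $\delta=c_0/([k_1]_b+[k_2]_b)$. Set
$$\rho_\pm=(1-\delta^2)|f\rangle\langle f|+\tfrac12\delta^2\,|k_1\pm ik_2\rangle\langle k_1\pm ik_2| .$$
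These are states, and $M(\rho_\pm)\le[f]_b^2+c_0^2\le L$. Lemma 10 applies with
$$\tau=\delta^2\ge c\exp\big(-2(1+\varepsilon)b(\ell/2)^r\big).$$
Letting $\varepsilon\downarrow0$ completes the proof of Theorem 1. ∎

## 7. Lower bounds for $r=2$

We use the orthogonality of the Hermite polynomials in the form
$$\int\frac{\varphi_v^{(j)}\varphi_v^{(k)}}{\varphi_v}=k!\,v^{-k}\,1_{j=k}.\tag{18}$$

**The perturbation.** Let $s_0=\kappa R-\sigma$ be the zero of $\Phi$. It lies in the interior of $\mathbb D_0$. For an integer $m\ge1$ put
$$F(s)=\Big(\frac\kappa{\Phi(s)}\Big)^m\frac1{(s-s_0)^2}.$$
The only pole of $F$ is $s_0$. The map $s=(1+z)/(1-z)$ sends $\{|z|\le1/\lambda\}$ onto the closed exterior of $\mathbb D_0$, where $|\Phi|\ge\kappa$. Hence
$$(s+1)F(s)=\sum_{k\ge0}d_kz^k$$
is holomorphic on $|z|\le1/\lambda$ and is bounded there uniformly in $m$. The coefficients are real, and Cauchy's estimate gives $|d_k|\le C\lambda^k$. Evaluating at $z=1$ (that is, $s=\infty$) and at $z=-1$ (that is, $s=0$) gives
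$$\sum_k d_k=0,\qquad \sum_k(-1)^kd_k=s_0^{-2}\kappa^{m\omega}.$$
Let $\Delta=\sum_kd_k|e_k\rangle\langle e_k|$. The terms with $k>Cm$ contribute at most half of the last sum. So by Cauchy–Schwarz,
$$\|\Delta\|_2\ge cm^{-1/2}\kappa^{m\omega}.\tag{19}$$

**Its effect on the data.** With $x=|\xi|^2/2$, we have $\langle e_k,D(\xi)e_k\rangle=e^{-x}L_k(2x)$, where $L_k$ is the Laguerre polynomial. The Laplace transform of this function of $x$ is $(s-1)^k/(s+1)^{k+1}=z^k/(s+1)$. Hence $\chi_\Delta$, as a function of $x$, has Laplace transform $F$.

Expand $F(s)=\sum_{j\ge0}g_j(s+\sigma)^{-j-1}$ for $|s+\sigma|>\kappa R$. On $\partial\mathbb D_1$ we have $|F|\le C\kappa^m$. Parseval's identity therefore gives $\sum_jg_j^2R^{-2j}\le C\kappa^{2m}$. Inverting the Laplace transform gives $\chi_\Delta=e^{-\sigma x}\sum_jg_jx^j/j!$. So, for every $\theta$, the signed density of $Y$ associated with $\Delta$ is
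$$p_\Delta=\sum_j\frac{(-1)^jg_j}{2^jj!}\,\varphi_R^{(2j)}.$$
By (18),
$$\int\frac{p_\Delta^2}{\varphi_R}=\sum_jg_j^2R^{-2j}\binom{2j}j4^{-j}\le C\kappa^{2m}.\tag{20}$$

**Part (b).** In the thermal state $(1-\lambda)\lambda^N$, the density of $Y$ is $\varphi_R$. For a small constant $c_0$, the operators
$$\tau_\pm=(1-\lambda)\lambda^N\pm c_0\Delta$$
are diagonal states with $\tau_\pm\le\lambda^N$. They therefore belong to $\mathcal R(1,B,2)$. Choose $m$ with $\kappa^{2m}\asymp1/n$. By (5) and (20), $h^2(\tau_+,\tau_-)\le C/n$. By (19), the minimax risk is at least $c(\log n)^{-1/2}n^{-\omega/2}$.

**Part (a).** Carry out the same construction with $\lambda_n=\lambda(1-1/\log n)$ in place of $\lambda$. All constants above are locally uniform in $\lambda$. Since $\omega$ is a smooth function of $\lambda$, we have $n^{-\omega(\lambda_n)/2}\asymp n^{-\omega(\lambda)/2}$. Also
$$M(\tau_\pm)\le\sum_k\lambda_n^k\lambda^{-k-1}=\lambda^{-1}\log n .$$
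Put $\rho_\pm=(1-t)|e_0\rangle\langle e_0|+t\tau_\pm$ with $t=c/\log n$. For small $c$ these states lie in $\mathcal Q$, because $L>1/\lambda$. By convexity of $h^2$ they satisfy $h^2\le C/n$. Their Hilbert–Schmidt distance is at least $c(\log n)^{-3/2}n^{-\omega/2}$.

**Part (c).** Let $\psi_\pm=\sqrt{1-\delta^2}\,e_0\pm\delta e_k$ with $k\ge1$ and $\delta^2=c_0\lambda^k$. For small $c_0$ these states lie in $\mathcal P$, and their Hilbert–Schmidt distance is at least $\delta$. Since $\langle e_k,e^{itX_\theta}e_0\rangle=e^{-t^2/2}(ite^{i\theta})^k/\sqrt{k!}$, their densities satisfy
$$|p_+-p_-|\le4\delta\,|\varphi_{1+\nu}^{(k)}|/\sqrt{k!},\qquad p_++p_-\ge\varphi_{1+\nu}.$$
By (5) and (18), $h^2\le16c_0(\lambda/(1+\nu))^k$. Choose $k$ so that this is of order $1/n$. Then $\delta\asymp n^{-\omega_+/2}$. This completes the proof of Theorem 2. ∎

## 8. Proof of Corollary 3

**Inclusion of the classes.** Let $\psi\in\mathcal C(\beta,r,L)$. The function $e^{|\alpha|^2/2}\langle\psi|\alpha\rangle$ is entire. On every unit disc, $|\alpha|^2/2-b|\alpha|^r$ differs by at most a fixed constant from a real affine function, which is the real part of a holomorphic function. The mean value inequality therefore gives $\sup_\alpha|\langle\alpha|\psi\rangle|e^{b|\alpha|^r}\le CL$. Hence $\mathcal C(\beta,r,L)\subset\mathcal P(b,r,CL^2)$, and all our upper bounds apply.

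**Lower bounds.** The weighted $L^1$ norm that defines $\mathcal C$ also satisfies (16). By Cauchy–Schwarz it is at most $C[\cdot]_{2b}$, so it is finite on $f$ and $f_0$ for every $b$. For large $L$, the pure-state construction of Section 6 therefore works with this norm in place of $[\cdot]_b$.

**Wilson series priors.** Such a prior draws a radius $Z$, and then a unit vector $\psi$ in the span of the $O(Z^2)$ Wilson functions whose index has modulus less than $Z$. For $r<1$, the normalized truncation $\psi_Z$ of $\psi_0\in\mathcal C(\beta,r,L)$ satisfies $\|\psi_Z-\psi_0\|\le Ce^{-\beta Z^r/2}$ [NB, §7.1.2].

The assumptions of [NB, §5.2] imply that, for some $b_1>0$, all large integers $k$ and all $t\le1/2$,
$$P(Z=k)\ge ce^{-Ck^{b_1}},\qquad P(Z>k)\le Ce^{-ck^{b_1}},\qquad \Pi(\|\psi-\psi_k\|\le t\mid Z=k)\ge c\,t^{Ck^C}.$$
These bounds also hold, for all $(\beta,r,L)$ at once, if $Z$ is geometric and $\psi$ is uniform on the unit sphere given $Z$.

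Taking $k=\lceil C(\log n)^{1/r}\rceil$ and $t=n^{-2}/4$ gives (R1). The set $\{Z\le(\log n)^{C'}\}$, with $C'$ large, gives (R2). So these priors are regular, and Theorem 1(c) applies. The last assumption of [NB, §5.2], which ties the decay of the prior coefficients to $(\beta,r)$, is not needed. ∎
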